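\documentclass[a4paper]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CH}{\mathcal H}\newcommand{\CN}{\mathcal N}
\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}\newcommand{\CX}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\tor}{\mathrm{tor}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Torsion subgroups of $J_0(N)$ over quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every positive integer $N$ and every quadratic field $K$, we determine the quotient of $J_0(N)(K)_\tor$ by its cuspidal subgroup, at all primes. It follows that, for every quadratic character $\chi$, the $\chi$-parts of the torsion and cuspidal subgroups agree at every odd prime, with an explicit exception at $3$ in conductor $3$. At the prime $2$ their quotient can have arbitrarily large rank.
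\end{abstract}
\maketitle

\section{Introduction}
Let $J_0(N)$ be the Jacobian of the modular curve $X_0(N)$ over $\Q$, and let $\CC_0(N)$ be the finite subgroup generated by the differences of cusps. For a quadratic character $\chi$ and a Galois module $A$, write $A(\chi)$ for the subgroup on which $G_\Q$ acts through $\chi$. The following results are known.
\begin{itemize}
\item $J_0(N)(\Q)_\tor=\CC_0(N)(\Q)$ for every $N$. After work of Mazur \cite{M}, Ohta \cite{Oh}, Yoo \cite{Yo} and others, this was proved by Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.1]{N}. They report that Laurent has also announced a proof.
\item Let $D$ be odd and square-free, let $C\mid D$, and let $\chi$ have conductor $f\mid C$. Ren \cite{Re} proved that $J_0(DC)(\chi)[p^\infty]=\CC_0(DC)(\chi)[p^\infty]$ if $p\nmid 6D\varphi(D/C)\prod_{\ell\mid C/f}(\ell^2-1)$.
\item By a later result of Ren, recalled in \cite[\S1]{N}, the $p$-primary torsion over the field generated by $\CC_0(N)$ is cuspidal if $p\nmid6N\varphi(N_0)$, where $N_0^2$ is the largest square dividing $N$. Theorem 1.7 of \cite{N} is a similar result for $J_1(d,N)$ over $\Q(\mu_m)$, for $d\mid m\mid N$ and $p\nmid m\varphi(m)$.
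\item For a prime $\ell\equiv7\pmod 8$, the Jacobian $J_0(2\ell)$ has a non-cuspidal point of order $2$ over $\Q(\sqrt{-\ell})$ \cite[Theorem 17.1]{N}.
\end{itemize}

We determine the exact difference between the torsion and the cuspidal subgroup over any quadratic field, with no condition on the level or the prime. Let $K$ be a quadratic field, with character $\chi$ of conductor $f$. Put
\[Q_N(K)=J_0(N)(K)_\tor/\CC_0(N)(K),\qquad Q_N(\chi)=J_0(N)(\chi)_\tor/\CC_0(N)(\chi)\subseteq Q_N(K).\]
Let $s$ be the number of primes dividing $f$, let $f'=f/\prod_{\ell\mid f}\ell\in\{1,2,4\}$, and let $M=N/ff'$. Let $\CA$ be the space of vectors $(r_d)_{d\mid M}$ over $\F_2$ satisfying the following conditions, with $\CA=0$ if $M\notin\Z$.
\begin{enumerate}
\item[(L1)] $\sum r_d=0$, if $s=1$, or if $s=2$ and $\chi$ is not a product of two even characters of prime-power conductor.
\item[(L2)] $\sum r_d\,d=\sum r_d\,M/d=0$, if $s=1$ and $\chi(2)=-1$.
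\item[(L3)] $\sum r_d\,v_p(d)=0$ for every prime $p$ with $\chi(p)=-1$, if $s=1$ and $\chi$ is odd.
\item[(L4)] If $\chi(2)=-1$ and $X_0(N)$ has elliptic points of order $2$: the equations of (L3) when $s=1$, and the equation of (L1) when $f=\ell_1\ell_2$ with $(\frac{\ell_1}{\ell_2})=-1$.
\end{enumerate}
Put $a=\dim\CA-\sigma_0(N/f^2)$, where $\sigma_0$ counts divisors and vanishes on non-integers. Thus $a=\sigma_0(N/ff')-\sigma_0(N/f^2)$ whenever $s\ge3$.

For $f=3$, let $b$ be the number of primes $\ell\mid N$ with $\ell\equiv1\pmod 3$, or with $\ell\equiv1\pmod9$ if $X_0(N)$ has elliptic points of order $3$. For $f=4$, let $b$ be the number of primes $\ell\mid N$ with $\ell\equiv1\pmod 4$, or with $\ell\equiv1\pmod8$ if $X_0(N)$ has elliptic points of order $2$.

\begin{thm}\label{main}
For every positive integer $N$ and every quadratic field $K$,
\[Q_N(K)\simeq\begin{cases}
(\Z/2)^a&\text{if } f>4,\\
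(\Z/2)^a\times(\Z/3)^b&\text{if } f=3,\\
(\Z/2)^b&\text{if } f=4\text{ and }8\nmid N,\\
(\Z/2)^{a-b}\times(\Z/4)^b&\text{if } f=4\text{ and }8\mid N.
\end{cases}\]
\end{thm}

For the $\chi$-part this has the following consequence.

\begin{thm}\label{chi}
Let $N$ be any positive integer and $\chi\ne1$ any quadratic character.
\begin{enumerate}
\item $J_0(N)(\chi)[p^\infty]=\CC_0(N)(\chi)[p^\infty]$ for every odd prime $p$, unless $p=f=3$, when the quotient is $(\Z/3)^b$.
\item If $f>4$, then $Q_N(\chi)$ is killed by $2$ and has rank at most $a$. Its rank equals $a$ if $s\ge6$, and also if $N$ is odd and every prime dividing $f$ is $1$ modulo $8$.
\end{enumerate}
\end{thm}

So Ren's equality does not extend to $p=2$, even at the levels of \cite{Re}: for $N=3\cdot17^2$ and $f=17$ the index is $2$. For the remaining characters, $Q_N(\chi)$ is the kernel of the trace map from $Q_N(K)$ to $\CC_0(N)(\Q)/\mathrm{Tr}\,\CC_0(N)(K)$. We do not give a closed formula for the $2$-part of this kernel.

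The proof has three ingredients.
\begin{enumerate}
\item A torsion point has a product expansion with exponents in $\Q/\Z$. By the unbounded denominators theorem \cite{CDT}, the expansion determines the point up to a congruence character.
\item Hecke relations and a descent on the level determine the shape of these expansions, also at the primes ramified in $K$. This gives an invariant $(r_d)$ which vanishes on cuspidal points.
\item Square roots of products of Siegel functions realize the invariant. The obstructions to descending them to $J_0(N)(K)$ are (L1)--(L4).
\end{enumerate}
Product expansions, the theorem of \cite{CDT}, the Eichler--Shimura relation and descent on the level were combined in \cite{N} to treat rational points. Torsion points are also built there from cocycles of units by Hilbert's Theorem 90. Earlier, Csirik \cite{Cs} used units on covers of $X_0(N)$ to describe the kernel of the Eisenstein ideal at prime level.

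The three steps occupy \S2, \S3 and \S4, and the theorems are proved in \S5.

\medskip
\textbf{Notations}:

$\CH$ is the upper half-plane, $e(z)=e^{2\pi iz}$ and $q=e(\tau)$.

$\Lambda$ is the polynomial ring over $\Z$ in variables $x_\ell$, one for each prime $\ell$, and $x_d=\prod x_\ell^{v_\ell(d)}$. The ring of infinite sums $\sum r_dx_d$ is $\widehat\Lambda$. For an abelian group $B$, let $\Lambda_m(B)=\bigoplus_{d\mid m}Bx_d$, which is $0$ if $m\notin\Z$. We view $\CA$ inside $\Lambda_M(\F_2)$. For a polynomial $R=\sum r_dx_d$, let $R(1)=\sum r_d$ and $\partial_pR=\sum r_dv_p(d)$. Finally,
\[y_\ell=1-x_\ell,\qquad y_f=\prod_{\ell\mid f}y_\ell,\qquad h_f=x_{f'}\prod_{\ell\mid f}(x_\ell-1).\]

\section{Preliminaries}
\subsection{}
Let $\CF$ be the field of modular functions for congruence subgroups with algebraic Fourier coefficients. The group $\GL_2^+(\Q)$ acts on $\CF$, and the action of $\SL_2(\Q)$ extends to the finite adeles with open stabilizers. The group $G_\Q$ acts on coefficients, and conjugates these actions by matrices $\mathrm{diag}(1,*)$ \cite[Ch.~6]{Sh}. Let $x_d$ act by $\tau\mapsto d\tau$, and put $U_\ell g=\prod_{j\bmod\ell}g((\tau+j)/\ell)$ for $g$ of period $1$.

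Let $\CX(N)$ be the group of characters of finite order of $\Gamma_0(N)/\{\pm1\}$, with the group law written additively. By Kummer theory, each $\xi\in\CX(N)$ is the multiplier of a meromorphic function $g^{1/n}$ on $\CH$ with $g\in\overline\Q(X_0(N))^\times$. The Galois group and the operators above act on characters through $g$. The \emph{residue} of $\xi$ at a cusp is $\mathrm{ord}(g)/n\in\Q/\Z$. The map $\xi\mapsto\frac1n\mathrm{div}(g)$ identifies the characters trivial on all parabolic and elliptic elements with $J_0(N)_\tor$.

Let $\CU(N)$ be the group of modular units on $X_0(N)$ modulo constants, tensored with $\Q$. Each $g\in\CU(N)$ has a multiplier $[g]\in\CX(N)$, and we call these characters \emph{cuspidal}. They are trivial on elliptic elements, and they meet $J_0(N)_\tor$ in $\CC_0(N)$.

If $\xi$ is $G_K$-fixed and trivial on elliptic elements, its residues lift to a $G_K$-fixed cuspidal $\Q$-divisor of degree $0$, because the cusp $\infty$ is rational. Hence the Manin--Drinfeld theorem gives
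\begin{equation}\label{Q}
Q_N(K)\simeq\frac{\{\xi\in\CX(N)^{G_K}\text{ trivial on elliptic elements}\}}{\{G_K\text{-fixed cuspidal characters}\}}.
\end{equation}
The same holds over $\Q$. So \cite[Theorem 1.1]{N} says that a $G_\Q$-fixed character trivial on elliptic elements is cuspidal.

\subsection{}
Let $T=\widehat\Z^\times$ and $\dm t=\mathrm{diag}(t,t^{-1})$ for $t\in T$. On $\CF$, the operator $\dm t$ commutes with $G_\Q$ and with every $x_d$. Let $\iota_\ell\in T$ be the element $-1$ of the factor $\Z_\ell^\times$. Put $n_\infty=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $n_0=\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$. The identity
\begin{equation}\label{iw}
\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}=\begin{pmatrix}1&t\\0&1\end{pmatrix}\dm t\begin{pmatrix}1&0\\ct&1\end{pmatrix},\qquad t=(1+c)^{-1},
\end{equation}
shows that $n_\infty$ and $n_0$ topologically generate the closure of $\Gamma_1(N)$ in $\SL_2(\widehat\Z)$. Together with $\dm T$ they generate that of $\Gamma_0(N)$.

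A \emph{congruence} character $\psi\in\CX(N)$ is one which extends to this closure. We write $\psi(t)$ for $\psi(\dm t)$. We use the following facts.
\begin{enumerate}
\item[(C1)] For $\xi\in\CX(N)$ and $\sigma\in G_\Q$, the characters $\xi$ and $\sigma\xi$ agree on $n_\infty$ and $n_0$, since $\infty$ and $0$ are rational. So if $\xi-\sigma\xi$ is congruence and trivial on $T$, it is zero.
\item[(C2)] If $\psi$ is congruence, then $(\sigma\psi)(t)=\sigma(\psi(t))$ and $(x_d\psi)(t)=\psi(t)$. Thus $\psi$ is $G_K$-fixed if and only if $\psi(T)\subseteq K$.
\item[(C3)] An eta quotient $\prod\eta(d\tau)^{r_d}$ of weight $0$ lies in $\CF$, and its multiplier on $T$ is the character of $\Q(\sqrt{\prod d^{r_d}})$ (cf.\ \cite[\S3]{Li}). The multiplier $\varepsilon$ of $\eta^6$ is an odd character of $\SL_2(\Z/4)$. The character $2\varepsilon$ is $G_\Q$-fixed, and it equals $-1$ on $n_\infty$ and on elliptic elements of order $2$.
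\item[(C4)] Consider elliptic elements of $\Gamma_0(N)$ with trace $0$ (resp.\ $-1$) and positive lower left entry. Their conjugacy classes $\gamma_j$ are indexed by the upper left entry $j$, a root of $X^2+1$ (resp.\ $X^2+X+1$) modulo $N$. Let $\psi$ be a congruence character of order $2^i3^k$. Replacing $j$ by the other root at one prime $\ell\ge5$ multiplies $\psi(\gamma_j)$ by the value of $\psi$ at $j^{-2}\in\Z_\ell^\times$.
\end{enumerate}

\subsection{}
Let $\CE\subseteq\CF^\times\otimes\Q/\Z$ consist of the elements $g\otimes\frac1n$ such that $g^{1/n}$ is meromorphic on $\CH$. The kernel of the natural map $\CX(N)\to\CE$ is the group of congruence characters. On the $\Gamma_0(N)$-invariants of $\CE$, the Atkin--Lehner involutions of level $N$ commute with $G_\Q$.

For a number field $L$, let $\CE_L$ be the subgroup of $\CE$ fixed by $G_L$ and $n_\infty$. Let $W_L=1+qO_L[[q]]$, written additively. It is a $\widehat\Lambda$-module. On it $U_\ell x_\ell=\ell$, and $U_\ell$ commutes with the other variables. We identify a modular unit with its expansion divided by the leading term.

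We need the theorem of Calegari, Dimitrov and Tang \cite[Theorem 1.0.1, Remark 6.3.1]{CDT}. It states that a modular form for a finite-index subgroup of $\SL_2(\Z)$, holomorphic on $\CH$, meromorphic at the cusps, and with Fourier coefficients in $O_L$, is modular for a congruence subgroup.

\begin{prop}\label{kappa}
There are injective homomorphisms $\kappa:\CE_L\to W_L\otimes\Q/\Z$ which send $g\otimes\frac1n$ to $g\otimes\frac1n$ when $g$ is a modular unit. They are compatible with extension of $L$, with $G_\Q$, $x_d$, $U_\ell$, and with rational translations of $\tau$. Moreover, an element of $\CE_L$ fixed by $\SL_2(\Q_p)$ for some $p$ is zero.
\end{prop}
\begin{proof}
Let $v=g\otimes\frac1n\in\CE_L$. For $\gamma$ in the group generated by $G_L$ and $n_\infty$, the quotient $\gamma g/g$ is a constant times $z_\gamma^n$, for a unique $z_\gamma\in\CF$ with leading term $1$. The $z_\gamma$ form a cocycle. By Hilbert's Theorem 90, and after passing to a power, we may assume that $g=q^c(1+\cdots)\in L((q))$. Then $g$ is a function over $L$ on some $X_1(m)$ with $m\ge4$, and it lies in the fraction field of the regular ring $O_L[[q]]$.

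Consider a height-one prime of this ring containing neither $q$ nor a prime number. Its valuation is trivial on $L$ and nonnegative on the $j$-invariant, so its value on $g$ is divisible by $n$. Thus $\mathrm{div}(q^{-c}g)=nZ+\mathfrak a$, with $\mathfrak a$ coming from $O_L$. Restriction to $q=0$ gives $\mathfrak a=-nZ_0$, where $Z_0$ is the restriction of $Z$. Since $\mathrm{Pic}\,O_L[[q]]=\mathrm{Pic}\,O_L$, the divisor $Z-Z_0$ is principal. Hence $g=q^cwG^n$, with $w\in W_L$ and $G$ in the fraction field. By normality, $w$ is unique up to $n$-th powers. Put $\kappa(v)=w\otimes\frac1n$. All the listed operations preserve such factorizations.

Suppose $\kappa(v)=0$. Multiply $g^{1/n}$ by a polynomial in the $j$-invariant to make it holomorphic on $\CH$. Its $n$-th power then has bounded denominators, so by normality it has too. By \cite{CDT} it lies in $\CF$, and $v=0$.

If $v\ne0$, we may take $w=1+cq^m+\cdots$ with $n\nmid c$. Invariance under $q\mapsto\zeta q$ forces $n\mid(\zeta^m-1)c$. This fails when $\zeta$ has large $p$-power order.
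\end{proof}

We also write $\kappa$ for the induced map on $\CX(N)$.

For a root of unity $\omega$ of order $c$, let $\theta_\omega=\prod_{(m,c)=1}(1-\omega^{1/m}q^m)$, where $1/m$ is taken modulo $c$. Write $\eta=\theta_1$. The other $\theta_\omega$ are modular units. For a primitive character $\psi$ modulo $c$, put $\theta_\psi=\sum_k\psi(k)\theta_{e(k/c)}$. Its logarithmic derivative is a multiple of the Eisenstein series $E_\psi$ of \cite[\S3]{Re}. The standard basis of Eisenstein series therefore shows that
\begin{equation}\label{basis}
(\CU(N)\oplus\Q\eta)\otimes\mathbb C\ \text{ has the basis }\ \{x_d\theta_\psi:\ dc^2\mid N\}.
\end{equation}

\section{Product expansions over a quadratic field}
\subsection{}
A bar denotes the conjugation of $K$, and $v^-=v-\bar v$. Let $\Phi_\pm(q)=\prod_{\chi(k)=\pm1}(1-e(k/f)q)$, with $k$ taken modulo $f$. Let $\alpha,\beta\in W_K$ be the series $1-q$ and $\Phi_+$. Their linear coefficients form a $\Z$-basis of $O_K$, so $\alpha,\beta$ is a $\widehat\Lambda$-basis of $W_K$. We have
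\[\beta+\bar\beta=h_f\alpha,\qquad U_\ell\alpha=\alpha,\qquad U_\ell\beta^-=\chi(\ell)\beta^-\quad\text{for all }\ell.\]
Put $u=\sum_{\chi(m)=1}x_m\beta+\sum_{\chi(m)=-1}x_m\bar\beta$. Then $u$ and $\eta=\sum x_m\alpha$ form another basis, and
\[u^-=\theta_\chi=\sum\chi(m)x_m\beta^-,\qquad u+\bar u=h_fy_f\eta.\]
So $u\in\CU(f^2)$. The map $R\mapsto Ru^-$ is injective on $\widehat\Lambda\otimes\Q/\Z$, and $\frac12u^-=\frac12h_fy_f\eta$ in $W_K\otimes\Q/\Z$.

\begin{lem}\label{local}
Let $\xi\in\CX(N)$ have $p$-power order, let $\ell\ne p$, and let $n=v_\ell(N)$. Let $\phi$ be a Frobenius element and $\sigma$ an inertia element at $\ell$. Put $\Theta=U_\ell+x_\ell-\phi-\ell\phi^{-1}$. Then $\kappa(\xi)$ is killed by
\[U_\ell^n\Theta,\qquad U_\ell^n(\sigma-1)^2,\qquad U_\ell^n(\phi-\ell U_\ell)(\sigma-1).\]
\end{lem}
\begin{proof}
Multiplying $N$ by an auxiliary prime, we may assume that there are no elliptic elements. Then $\CX(N)[p^\infty]$ is a quotient of $V_pJ_0(N)\oplus(\CU(N)\otimes\Q_p)$. After extension of scalars this is a sum of pieces $x_dV$. Here $V$ is the representation of a newform of level $N_V$, or the line through $\theta_\psi$ with $N_V=c^2$, and $dN_V\mid N$.

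We have $U_\ell^ix_\ell^i=\ell^i$ and $U_\ell^i\Theta x_\ell^i=\ell^i\Theta$. So it suffices to treat $V$ itself, with $n=v_\ell(N_V)$. We use \cite[Theorem 3.1]{DDT} for newforms and the product formula for $\theta_\psi$. If $n=0$, then $V$ is unramified and $\Theta V=0$. If $n=1$, then $U_\ell=\pm1$ on $V$, the eigenvalues of $\phi$ are $U_\ell$ and $\ell U_\ell$, inertia is unipotent, and $\phi=\ell U_\ell$ on $(\sigma-1)V$. If $n\ge2$, then $U_\ell V=0$. The three relations follow in each case.
\end{proof}

\begin{lem}\label{fricke}
Let $v\in\CE_K$ be fixed by $\Gamma_0(N)$, and let $R$ be a polynomial.
\begin{enumerate}
\item If $\kappa(v)=R\eta$ and $R(1)=0$, then $R\in\Lambda_N(\Q/\Z)$.
\item If $\kappa(v^-)=Ru^-$, then $R\in\Lambda_{N/f^2}(\Q/\Z)$.
\item If $R$ has coefficients in $\F_2$ and $\kappa(v^-)=\frac12Rh_f\eta$, then $R\in\Lambda_M(\F_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
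Let $k$ be sufficiently divisible. On units, the Fricke involution $w_{Nk}=x_kw_N$ acts by
\[x_d\eta\mapsto x_{Nk/d}\eta,\qquad x_du^-\mapsto\pm x_{Nk/df^2}u^-,\qquad x_dh_f\eta\mapsto\pm x_{Mk/d}h_f\eta.\]
Since $w_Nv\in\CE_K$, the coordinates of $\kappa(w_{Nk}v)$ in the basis $u,\eta$ are divisible by $x_k$. This gives the three assertions.
\end{proof}

\subsection{}
Let $\CX_K(N)$ be the group of $\xi\in\CX(N)$ whose image lies in $\CE_K$. It contains $\CX(N)^{G_K}$.

\begin{prop}\label{shape}
Let $\xi\in\CX_K(N)$, and write $\kappa(\xi)=Ru+S\eta$ with $R,S\in\widehat\Lambda\otimes\Q/\Z$.
\begin{enumerate}
\item $R=R_0+\frac12R_1/y_f$ for some $R_0\in\Lambda_{N/f^2}(\Q/\Z)$ and $R_1\in\Lambda_M(\F_2)$.
\item If $R=0$, then $S\in\Lambda_N(\Q/\Z)$ and $S(1)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $\xi$ has $p$-power order.

\emph{Step 1: the variables $x_\ell$ with $\ell\ne p$.} Write $R=\sum_jR^{(j)}x_\ell^j$ and $n=v_\ell(N)$.

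If $\ell\nmid f$, then $\Theta$ acts on $Ru^-$ as $(U_\ell-\chi(\ell))(1-\chi(\ell)x_\ell)$. The part of $U_\ell^j\Theta(Ru^-)$ of degree $0$ in $x_\ell$ is therefore $\ell^{j+1}R^{(j+1)}\beta^-$, up to a unit of $\widehat\Lambda$. By Lemma~\ref{local}, $R$ has degree at most $n$ in $x_\ell$. The same computation bounds the degree of any $S'$ with $U_\ell^n\Theta(S'\eta)=0$, for every $\ell\ne p$.

If $\ell\mid f$, the part of $U_\ell^j(Ru^-)$ of degree $0$ is $\ell^jR^{(j)}u^-$. Take $\chi(\sigma)=-1$ and $\chi(\phi)=1$ in Lemma~\ref{local}. We get $2R^{(j)}=0$ and $R^{(j+1)}=R^{(j)}$ for $j\ge n$.

\emph{Step 2: descent in $x=x_p$.} Let $\nu=v_p(f)$. Let $\CV_n$ be the group of $p$-primary $v\in\CE_K$ such that, for some $m$ prime to $p$, the element $v$ is fixed by $\Gamma_0(p^nm)$ and
\[\kappa(v)=\sum_{i\ge0}x^i(a_iu+b_i\eta),\qquad a_i,b_i\in\Lambda_m(\Q/\Z),\quad b_i(1)=0.\]

Multiply $\xi$ by the $y_\ell$ with $\ell\mid f$ and $\ell\ne p$. By Step 1, the resulting $a_i$ lie in one group $\Lambda_m(\Q/\Z)$. Each $x^ia_iu$ comes from a cuspidal character whose level is bounded away from $p$. So the first relation of Lemma~\ref{local} holds, at a larger level, for $\sum x^ib_i\eta$. Hence the $b_i$ also lie in one such group. Multiplying by one more $y_\ell$ with $\ell\ne p$ gives an element of some $\CV_n$. These multipliers are units of $\widehat\Lambda$ and do not involve $x$.

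Let $v\in\CV_n$, and assume that $n\ge2\nu$ or $a_0=0$. Then $v_1=v-a_0u-b_0\eta$ lies in $\CV_n$. By Proposition~\ref{kappa} it is fixed by $\tau\mapsto\tau+1/p$. If $n=0$, it is therefore fixed by $\SL_2(\Q_p)$, and so is zero. If $n\ge1$, then $v_1=xv'$, where $v'$ is fixed by $n_\infty$, by $\dm T$, and by the matrix $n_0$ of level $p^{n-1}m$. So $v'\in\CV_{n-1}$. We call $v'$ the \emph{shift} of $v$.

It follows that the $a_i$ and $b_i$ vanish for large $i$ if $p\nmid f$ or $R=0$. If $p\mid f$, shifting brings $v$ into $\CV_{2\nu-1}$. This group is stable under the shift, because it lies in $\CV_{2\nu}$.

\emph{Step 3: $p\mid f$ and $p$ odd.} We show that $v^-=0$ for $v\in\CV_1$. Otherwise we may assume that $v^-$ has order $p$. As $U_p\beta^-=0$ and $U_px=p$, the operator $U_p$ kills $v^-$. It kills $w_pv^-=(w_pv)^-$ for the same reason. The trace from $\Gamma_0(pm)$ to $\Gamma_0(m)$ is $1+U_pw_p$. So both $v^-$ and $w_pv^-$ are fixed by $\SL_2(\Z_p)$. Then $v^-$ is fixed by $\SL_2(\Q_p)$, a contradiction.

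\emph{Step 4: $p=2$ and $\nu\in\{2,3\}$.} Let $v\in\CV_n$ with $n=2\nu-1$ or $2\nu-2$. Subtracting $(b_0+b_1x)\eta$, assume that $b_0=b_1=0$. The translation $t_2$ by $\frac12$ normalizes $\Gamma_0(2^nm)$ and sends $u$ to $\bar u$. So $v-t_2v=a_0u^-$ is fixed by $\Gamma_0(2^nm)$. Lemma~\ref{fricke}(2), applied to this element, gives $2a_0=0$. Hence $a_0u^-=a_0h_fy_f\eta$. Note that $h_fy_f$ has degree $\nu+1$ in $x$.

We claim that $a_0=0$ if $n=2\nu-2$. For $\nu=2$ this follows from Lemma~\ref{fricke}(1). For $\nu=3$, the translation $t_4$ by $\frac14$ normalizes $\Gamma_0(16m)$, and it fixes $a_0h_fy_f\eta$. Let $L=K(i)$, let $\sigma$ generate $\mathrm{Gal}(L/K)$, and put $v_2=w_{16m}t_4v\in\CE_L$. Since $\sigma t_4v=t_4t_2v$, we get
\[\kappa(v_2-\sigma v_2)=w_{16m}(a_0h_fy_f\eta)=S'\eta,\qquad 2S'=0.\]
If $a_0\ne0$, then some $x_d$ with $d$ odd occurs in $S'$. Take the least such $d$. The coefficient of $q^d$ in $q\frac{d}{dq}\log$ is an equivariant map $W_L\otimes\Q/\Z\to L/O_L$, and it sends $S'\eta$ to $\frac12$. So $\frac12$ is congruent modulo $O_L$ to an element of trace $0$. Thus $O_L$ contains an element of trace $1$ to $K$. This is impossible because $L/K$ is wildly ramified, and the claim follows.

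Now let $v\in\CV_{2\nu-1}$. All the $a_i$ are killed by $2$, so we view them as polynomials over $\F_2$. If $a_0=0$, the shift $v'$ lies in $\CV_{2\nu-2}$, and so $a_1=0$. Applying this to $a_1v-a_0v'$, with the coefficients lifted to $\Z$, gives $a_1^2=a_0a_2$. By shifting, the $a_i$ either vanish eventually or form a nonzero geometric progression. They take finitely many values, and a rational function field over $\F_2$ has no root of unity except $1$. So they are eventually constant.

\emph{Step 5: conclusion.} We have shown that $2R$ and $y_fR$ are polynomials. By Lemma~\ref{fricke}(2), $2R=2R_0$ with $R_0\in\Lambda_{N/f^2}(\Q/\Z)$. Then $R-R_0=\frac12R_1/y_f$ for a polynomial $R_1$, and Lemma~\ref{fricke}(3) gives (1).

If $R=0$, then $S$ is a polynomial. By Lemma~\ref{fricke}(1) it remains to show that $c=S(1)$ vanishes. Raising the level and subtracting a cuspidal character, assume that $\kappa(\xi)=c\eta$. Lift $c$ to $\Q$, and let $v$ be the image of $\xi$ in $\CE$. The cocycles $\gamma v-v$ and $(\Delta|\gamma)/\Delta\otimes\frac c{24}$ agree on $\Gamma_0(N)$, on the $x_d$ and on translations. So they agree on $\GL_2^+(\Q)$, and $v$ is fixed by $\SL_2(\Z)$.

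The restriction of $\xi$ to some $\Gamma(m)$ is then $\SL_2(\Z)$-invariant. The Schur multiplier of $\SL_2(\Z/m)$ has order at most $2$ \cite{Be}, and every character of $\SL_2(\Z)$ is congruence. Hence $2v=0$. Suppose $c=\frac12$. Then $\psi=y_3\xi-[\frac12y_3\eta]$ is congruence, and $2\psi=y_3(2\xi)-[y_3\eta]$. At $\iota_3$ the left side is $1$, while the right side is $-1$ by (C2) and (C3). So $c=0$.
\end{proof}

\subsection{}
For $\xi\in\CX_K(N)$ define
\[\delta(\xi)=R_1\in\Lambda_M(\F_2)/y_f\Lambda_{N/f^2}(\F_2)\subseteq\Lambda/(2,y_f).\]
Thus $\kappa(\xi)^-=R_0u^-+\frac12R_1h_f\eta$. The map $\delta$ is $\Lambda$-linear and independent of the level.

\begin{prop}\label{kernel}
Let $\xi\in\CX_K(N)$. If $\delta(\xi)=0$, then $\xi$ is the sum of a $G_K$-fixed cuspidal character and a congruence character. If $\xi$ is cuspidal, then $\delta(\xi)=0$.
\end{prop}
\begin{proof}
If $\delta(\xi)=0$, we can take $R_1=0$. Proposition~\ref{shape}(2) then shows that $\xi-[R_0u+S\eta]$ is congruence, for lifts of $R_0$ and $S$ to $\Q$ with $S(1)=0$.

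Now let $\xi=[g]$. We may assume that $R_0=0$. Fix $\ell\mid f$ and an inertia element $\sigma$ at $\ell$ with $\chi(\sigma)=-1$, and put $L=\Q(\mu_{Nf})$. Then $g-\sigma g-\frac12R_1h_f\eta\in W_L$. By \eqref{basis}, $g-\sigma g$ is a rational combination of elements $x_d\theta_\omega$ in which $\ell$ divides the order of $\omega$.

Apply the automorphism $\prod_{r\ne\ell}(1-\phi_r^{-1}x_r)$ of $W_L$, where $\phi_r$ is a Frobenius element at the prime $r$. It turns each such $x_d\theta_\omega$ into a rational function of $q$, whose zeros and poles are roots of unity of order divisible by $\ell$. It turns $R_1h_f\eta$ into $R'\alpha$, where $R'=R_1h_f/y_\ell=\sum r'_dx_d$. We obtain a finite product $\prod_\zeta(1-\zeta q)^{c_\zeta}$, with $c_\zeta\in\Q$, whose coefficients are algebraic integers.

All the $c_\zeta$ are integers. Indeed, we may reduce to $0\le c_\zeta<1$. The series and its conjugates are then bounded on the unit disc, so their coefficients tend to $0$, and the series is a polynomial.

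Hence $\sum_{c\mid d}r'_d$ is even for every $c$ prime to $\ell$. This means that $R'$ vanishes modulo $2$ at $x_\ell=1$. So $y_\ell\mid R_1$ for each $\ell\mid f$, and $\delta(\xi)=0$.
\end{proof}

So $\delta$ is defined on $Q_N(K)$, and its kernel there is represented by congruence characters.

\begin{prop}\label{shimura}
Let $\psi\in\CX(N)$ be a $G_K$-fixed congruence character trivial on elliptic elements. Then $\psi$ is cuspidal if and only if $2\psi$ is trivial on $\Z_\ell^\times$ for all $\ell\ge5$. The kernel of $\delta$ on $Q_N(K)$ is $0$ if $f>4$, is $(\Z/3)^b$ if $f=3$, and is $(\Z/2)^b$ if $f=4$.
\end{prop}
\begin{proof}
Suppose that $2\psi$ is trivial on these groups. Every element of $\CX(3)$ and $\CX(8)$ is $G_\Q$-fixed, being determined by its residues at rational cusps. So $2\psi$ can be nontrivial on $\Z_3^\times$ only if $f=3$ and $9\mid N$, and on $\Z_2^\times$ only if $f=4$ and $16\mid N$. In these cases subtract an even Dirichlet character modulo $9$ or $16$. It is cuspidal, as $X_0(9)$ and $X_0(16)$ have genus $0$ and no elliptic points. What remains is $G_\Q$-fixed by (C2), and so it is cuspidal by \cite[Theorem 1.1]{N}.

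Conversely, let $\psi=[g]$ and $\ell\ge5$. We may assume that the order of $\psi$ is prime to $\ell$. Characters of level prime to $\ell$ are trivial on the perfect group $\SL_2(\Z_\ell)$. If $\ell^2\mid N$, then $U_\ell$ lowers the level and multiplies $\psi|_{\Z_\ell^\times}$ by $\ell$. So assume that $v_\ell(N)=1$.

By \eqref{basis}, $g=g_1+x_\ell g_2$ with $g_i=k_i\eta+g_i'$, where $g_i'\in\CU(N/\ell)$ and $k_1+k_2=0$. Since $\kappa(\psi)=0$, we have $g\in W_L$ for $L=\Q(\mu_N)$. Also $\Theta g_1=0$, so
\[(\ell-x_\ell U_\ell)g=\bigl(\ell-(\phi+\ell\phi^{-1})x_\ell+x_\ell^2\bigr)g_1.\]
The operator on the right is injective on $W_L/pW_L$ for $p\ne\ell$. After multiplying $g$ by a power of $\ell$, we thus have $g_1,g_2\in W_L$. Then $\kappa([g_i'])=-k_i\eta$. By Proposition~\ref{shape}(2), the $k_i$ are integers and the $[g_i']$ are congruence. So $\psi$ agrees with $[k_1y_\ell\eta]$ on $\Z_\ell^\times$, where it is quadratic by (C3).

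It remains to see which restrictions occur. For $f>4$ they are all quadratic, by (C2). For $f=3$ (resp.\ $f=4$), a cubic (resp.\ quartic) component at $\ell$ requires $\ell\mid N$ and $\ell\equiv1\pmod f$. If there are elliptic points of order $3$ (resp.\ $2$), then (C4) requires $\ell\equiv1$ modulo $9$ (resp.\ $8$). For each such $\ell$, a cubic or quartic Dirichlet character modulo $\ell$, plus a suitable multiple of $\varepsilon$, is even and trivial on elliptic elements.
\end{proof}

\section{Construction of non-cuspidal characters}
\subsection{}
In this section $f$ is a power of a prime $\ell$. From now on only the $2$-primary components of characters matter. We therefore tacitly raise all units to a common power, with exponent divisible by a large odd number and $2$-adically close to $1$. Roots of unity of odd order then disappear, and orders of vanishing in $\Z_{(2)}$ become integers.

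For $(\lambda,\mu)\in\Q^2\setminus\Z^2$, with $B_2(\lambda)=\lambda^2-\lambda+\frac16$, put
\[G_{\lambda,\mu}=q^{B_2(\lambda)/2}\prod_{n\ge0}(1-e(\mu)q^{n+\lambda})(1-e(-\mu)q^{n+1-\lambda}).\]
The transformation law of Siegel functions (\cite[Ch.~2]{KL}, \cite{Ya}) gives
\begin{equation}\label{siegel}
G_{\lambda+1,\mu}=G_{-\lambda,-\mu}=-e(-\mu)G_{\lambda,\mu},\qquad
\dm tG_{\lambda,\mu}=(-1)^{\frac{t-1}2}e\bigl(\tfrac{(1-t')\mu}2\bigr)G_{t\lambda,t'\mu}.
\end{equation}
On the right, $t$ and $t'$ are integers close to $t$ and $t^{-1}$ in $\widehat\Z$. For $0\le\mu<1$, the order of $G_{\lambda,\mu}(d\tau)$ at the cusp $0$ of $X_0(N)$ is $NB_2(\mu)/2d$. We write $g^R=\prod g(d\tau)^{r_d}$.

\begin{defn}
Let $R\in\Lambda$ with $R(1)=0$. A character $\xi\in\CX_K(N)$ has \emph{type $R$} if $2\kappa(\xi)=0$ and $\kappa(\xi)^-=\frac12Rh_f\eta$. For $\sigma\in G_\Q$ we then have a congruence character
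\[c_\sigma(\xi)=\begin{cases}\xi-\sigma\xi&\text{if }\chi(\sigma)=1,\\ \xi-\sigma\xi+[\frac12Rh_f\eta]&\text{if }\chi(\sigma)=-1.\end{cases}\]
\end{defn}
For $R'\in\Lambda$, the character $R'\xi$ has type $R'R$. By (C2),
\begin{equation}\label{aug}
c_\sigma(R'\xi)|_T=R'(1)\,c_\sigma(\xi)|_T.
\end{equation}
In particular, by (C1), $R'\xi$ is $G_K$-fixed if $R'(1)=0$.

\subsection{}
Suppose that $\chi$ is even. Let $B_\pm$ and $C_\pm$ be the modular units with leading coefficient $1$ whose expansions, up to powers of $q$, are
\[\prod_{\chi(n)=\pm1}(1-q^{f'n})\qquad\text{and}\qquad\prod_{n\ge1}\Phi_\pm(q^n).\]
Then $C_+C_-$ is the eta quotient $h_f\eta$, and $B_+B_-C_+C_-=1$. By \eqref{siegel}, $\dm t$ sends $B_\pm$ and $C_\pm$ to constant multiples of $B_{\pm\chi(t)}$ and $C_{\pm\chi(t)}$.

A power of $A=B_+C_+$ lies on $X_1(ff')$. The orders of $A$ at $\infty$ and at $0$ both equal
\[o=\sum_{0<n<f/2,\ \chi(n)=1}\Bigl(\frac{ff'}2B_2\bigl(\tfrac nf\bigr)+\frac1{12}\Bigr).\]
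This is $1$ if $f=8$, and is congruent to $(\ell^2-1)/48$ modulo $\Z_{(2)}$ if $f=\ell$. So $o\equiv\frac12$ if $\chi(2)=-1$, and $o\equiv0$ otherwise.

\begin{lem}\label{even}
Let $R\in\Lambda_M(\Z)$ satisfy $R(1)=0$, and (L2) modulo $2$. Put $g=A^R$. The multiplier $\xi_R$ of $(1+g)/\sqrt g$ lies in $\CX(N)^{G_K}$, is killed by $2$, and has type $R$. It is additive in $R$, and every $c_\sigma(\xi_R)$ is trivial on $T$.
\end{lem}
\begin{proof}
Since $R(1)=0$, the constants cancel, so that $\dm tg=g^{\chi(t)}$ and $\dm tC_\pm^R=C_{\pm\chi(t)}^R$. The orders of $g$ at $\infty$ and $0$ are $o\sum r_dd$ and $o\sum r_dM/d$, which are integers. So $g$ is fixed by $\Gamma_1(N)$, and $(1+g)^2/g\in K(X_0(N))$.

The type follows from $g/\bar g=(C_+/C_-)^R$. Additivity holds because $(1+g)(1+g')/(1+gg')$ is $\Gamma_0(N)$-invariant. If $\chi(\sigma)=-1$, then $c_\sigma(\xi_R)$ is the multiplier of $C_-^R(1+g)/(1+\bar g)$, and this function is fixed by $T$.
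\end{proof}

\begin{lem}\label{elliptic}
Let $f=\ell$, and let $p\ne\ell$ be a prime with $p\equiv1\pmod4$. If $\chi(2)=1$, then $\xi_{y_p}\in\CX(p\ell)$ is trivial on elliptic elements. If $\chi(2)=-1$ and $j^2\equiv-1\pmod{p\ell}$, then changing the sign of $j$ at $p$ alone, or at $\ell$ alone, multiplies $\xi_{y_p}(\gamma_j)$ by $\chi(p)$.
\end{lem}
\begin{proof}
Let $\tau_j$ be the fixed point of $\gamma_j$, and let $g=A(\tau)/A(p\tau)$. We have $\chi(j)=\chi(2)$. If this is $1$, then $\gamma_j$ fixes $\sqrt g$, which does not vanish at $\tau_j$. Otherwise $\gamma_j$ sends $\sqrt g$ to $g(\tau_j)/\sqrt g$, and $\xi_{y_p}(\gamma_j)=g(\tau_j)$.

In the second case $o\equiv\frac12$, and $\ker\chi/\{\pm1\}$ has odd order. So $A$ has multiplier $2\varepsilon$ on the kernel of $\chi$ in $\Gamma_0(\ell)$. Since $\gamma_j$ fixes $\tau_j$, we get $A(\gamma\tau_j)=\chi(\gamma)\varepsilon(\gamma)^2A(\tau_j)$ for all $\gamma\in\Gamma_0(\ell)$.

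Write $p=m^2+n^2$ with $n$ even and $p\mid m+nj$. Then $\gamma=\mathrm{diag}(1,p^{-1})(m-n\gamma_j)$ lies in $\Gamma_0(\ell)\cap\Gamma(2)$, and $\gamma\tau_j=p\tau_j$. Thus $g(\tau_j)=\chi(m-nj)$. Either change of sign replaces this by $\chi(m+nj)=\chi(p)\chi(m-nj)$.
\end{proof}

\subsection{}
Suppose that $\chi$ is odd. Put $\rho=\prod_{\chi(c)=1}(-e(c/f))$. Under our convention $\rho=-i$ if $f=4$, and $\rho=-1$ otherwise. So $\rho$ generates the group of $2$-power roots of unity in $K$.

\begin{lem}\label{odd}
For each prime $p\ne\ell$ there is a character $\xi_p$ of the following level and type:
\[(pff',\,y_p)\ \text{ if $p$ is odd};\qquad(4\ell,\,y_2)\ \text{ if $p=2$ splits in $K$};\qquad(8\ell,\,x_2y_2)\ \text{ if $p=2$ is inert}.\]
It has the following properties.
\begin{enumerate}
\item For $\sigma\in G_K$, the character $c_\sigma(\xi_p)$ equals $\sigma(\sqrt{\CN_p})/\sqrt{\CN_p}$ at $\iota_p$ and $\iota_\ell$, and equals $1$ at every other $\iota_r$. Here $\CN_p=1$ if $p$ splits, and $\CN_p$ is an odd power of $\rho$ if $p$ is inert.
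\item If $p$ splits, then $\xi_p$ is $G_K$-fixed, and there is $t\in T$ with $c_\sigma(\xi_p)(t)=\rho$ for $\sigma\notin G_K$.
\item If $f=4$ and $p$ splits, then $2\xi_p$ has order $4$ on $\Z_p^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P=p$ if $p$ is odd, and $P=4$ if $p=2$. Put $m=\varphi(P)$ and $k=\varphi(f)/2$. For $r\in(\Z/P)^\times$, represented by $0<r<P$, put
\[B_r=\prod_{\substack{0<n<Pf\\ n\equiv r\ (P),\ \chi(n)=1}}G_{n/Pf,0}(Pff'\tau),\qquad C_r=\prod_{\substack{0<c<f\\ \chi(c)=1}}G_{r/P,c/f}(P\tau),\]
and put $A_r=B_rC_r$ and $E_r=G_{r/P,0}(Pf\tau)$. Powers of these units lie on $X_1(Pff')$. Up to constants, $\dm t$ multiplies their indices by $\chi(t)t$. The product expansions give
\begin{equation}\label{rel}
\bar B_r=B_r,\qquad\bar C_r=C_{-r},\qquad A_rA_{-r}=E_r/E_{r/\ell},\qquad\prod_rA_r=1,
\end{equation}
and show that $\prod_rC_r$ is the eta quotient $y_ph_f\eta$.

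\emph{Invariance of $A_r$.} At the cusp $0$, the units $B_r$ and $C_r$ have orders $k/12$ and $-k/12$. Modulo $\Z_{(2)}$, the order of $A_r$ at $\infty$ is
\[\frac{p(\ell^2-1)}{24}\ \text{ if $p\ell$ is odd},\qquad\frac{k(p^2+3)}{12p}\ \text{ if }\ell=2,\qquad\frac{\ell+1}8\ \text{ if }p=2.\]
This vanishes unless $p=2$ is inert, when it is $\frac12$. In that case we replace $\tau$ by $2\tau$ throughout and double the level. Then $A_r$ is fixed by the group $\Gamma_1$ of the stated level.

Let $\Gamma'$ be the kernel of $t\mapsto\chi(t)t\bmod P$ in $\Gamma_0$, where $t$ is the upper left entry. The $2$-part of $\Gamma'/{\pm\Gamma_1}$ is trivial or generated by one element of $\Z_2^\times$. This element is $3$ if $f=8$, and $5$ if $f=4$ or $p=2$. By \eqref{siegel} it changes the signs of both $B_r$ and $C_r$. So $A_r$ is fixed by $\Gamma'$.

\emph{The norm of $A_r$.} Let $p$ be odd, and let $t$ generate $\mu_{p-1}\subset\Z_p^\times$. Put $\tilde B_r=B_r\prod_n(-1)^{\lfloor n/f\rfloor}$, with $n$ as in $B_r$, and $\tilde C_r=\rho^{pr}C_r$. By \eqref{siegel}, $\dm t\tilde B_r=\tilde B_{tr}$ and $\dm t\tilde C_r=\tilde C_{tr}$.

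Let $S_\pm$ be the sum of the $c$ with $0<c<f$ and $\chi(c)=\pm1$. The sum of $\lfloor n/f\rfloor$ over all $r$ and $n$ is $kp(p-1)/2-(pS_{\chi(p)}-S_+)/f$. With $\tilde A_r=\tilde B_r\tilde C_r$, this gives
\[\CN_p:=\prod_r\tilde A_r=e\bigl(p(S_+-S_{\chi(p)})/2f\bigr).\]
The difference $S_+-S_-$ is odd if $f$ is odd, is $-2$ if $f=4$, and is $-8$ if $f=8$. So $\CN_p$ has the value stated in (1).

For $p=2$, let $t=-\iota_2$. By \eqref{siegel}, $\dm tC_1=C_3$ and
\[\dm tB_1=(-1)^{\ell(\ell-1)/2-(3\ell-1)/4}B_3=\chi(2)B_3.\]
Put $\tilde B_1=B_1$, $\tilde B_3=\chi(2)B_3$ and $\tilde C_r=C_r$. Then $\CN_2=\tilde A_1\tilde A_3=\chi(2)$.

\emph{Descent.} In both cases $t$ generates the cyclic group $\Gamma_0/\Gamma'=(\Z/P)^\times$. Write $(i)$ for the image of $t^i$ in this group, and choose $\nu\ge0$ with $(\nu)=\ell$. Put
\[g_p=\prod_{0\le i<m/2}\tilde A_{(i)}\Big/\prod_{1\le i\le\nu}E_{(-i)}.\]
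By \eqref{rel},
\begin{equation}\label{gp}
\dm tg_p=\pm\rho\,g_p\,\tilde A_1^{-2}.
\end{equation}
Choose $\zeta$ with $\zeta^m=\CN_p$, taking $\zeta=1$ if $p$ splits. By Hilbert's Theorem 90 there is a function $z$ for $\Gamma'$, with coefficients in $K(\zeta)$, such that $\dm tz/z=\zeta/\tilde A_1$. Then $g_p/z^2$ is an eigenfunction of $\Gamma_0$. Let $\xi_p$ be the multiplier of $\sqrt{g_p}/z$. Its type follows from \eqref{rel}, and (3) follows from \eqref{gp}.

For $\sigma\in G_K$, the character $c_\sigma(\xi_p)$ is the multiplier of $\sigma z/z$. It is trivial on $\Gamma'$ and sends $t$ to $\sigma\zeta/\zeta$. This gives (1) and the first part of (2).

Finally, let $p$ split and $\sigma\notin G_K$. Then $c_\sigma(\xi_p)$ is the multiplier of $(\sigma z/z)\prod_{0\le i<m/2}\tilde C_{(i)}$. For odd $p$, its value at $t$ is $\tilde C_{-1}/\sigma\tilde C_1=\rho$. For $p=2$, its value at $5\in\Z_2^\times$ is $-1=\rho$.
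\end{proof}

\section{Proof of Theorems \ref{main} and \ref{chi}}
We first show that $R\in\Lambda_M(\F_2)$ represents a value of $\delta$ on $\CX(N)^{G_K}$ if and only if it satisfies (L1)--(L3). Multiples of $y_f$ satisfy (L1)--(L4), so we may work modulo $y_f$. We lift $R$ to $\Z$ with $R(1)\in\{0,1\}$.

The following remark gives the obstructions. Suppose that $\xi\in\CX_K(N')$ has the same $\delta$ as some $G_K$-fixed character. By Proposition~\ref{kernel} and (C2), there is a congruence character $\psi$ with
\begin{equation}\label{obs}
(\xi-\sigma\xi)(t)=\psi(t)/\sigma(\psi(t))\qquad(\sigma\in G_K,\ t\in T).
\end{equation}
In particular $(\xi-\sigma\xi)(\iota_p)=1$ for every $p$.

\subsection{}
Let $s=1$, and let $\ell$ be the prime dividing $f$. We may assume that $R$ does not involve $x_\ell$.

\emph{Necessity of (L1).} Let $\xi$ be $G_K$-fixed with $\delta(\xi)=R$. After subtracting $[R_0u]$, we have $\xi-\bar\xi=[\frac12Rh_f\eta]+\psi$, with $\psi$ congruence and $G_K$-fixed. Adding the conjugate equation gives $[Rh_f\eta]+\psi+\bar\psi=0$. By (C2), $\psi+\bar\psi$ is trivial on $T$. So $\ell^{R(1)}$ is a square by (C3), and $R(1)=0$.

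\emph{Necessity of (L2).} Let $\chi(2)=-1$, and keep $\xi$. If $\chi$ is even, put $g=A^R$ and let $t\in\Z_\ell^\times$ be a non-square. If $\chi$ is odd, write $R=\sum R_py_p$, and put $g=\prod g_p^{R_p}$ and $t=\iota_\ell$. Here $g_2$ is taken before the substitution $\tau\mapsto2\tau$.

By the orders computed in \S4 and by \eqref{gp}, the order of $\dm tg/g$ at $\infty$ is congruent to $\sum r_dd$ modulo $2\Z_{(2)}$. Also, $g(2\tau)\otimes\frac12$ is the image of a character of type $x_2R$. By Proposition~\ref{shape}, $x_2(\kappa(\xi)-\frac12g)$ has the form $R_0u+S\eta$, with polynomials $R_0,S$ and $S(1)=0$. Hence so has $\kappa(\xi)-\frac12g$. So $g\otimes\frac12$ is itself the image of a character of some $\Gamma_0(N')$.

Thus $g/z^2$ is an eigenfunction of $\Gamma_0(N')$ for some $z\in\CF$, and $z$ is an eigenfunction of $n_\infty$. Since $t$ has component $1$ at $2$, the eigenvalues of $n_\infty$ on $z$ and on $\dm tz$ differ by a root of unity of odd order. So the order of $\dm tg/g$ lies in $2\Z_{(2)}$, and $\sum r_dd$ is even. The second equation follows by applying the first to $w_N\xi$, for which $\delta=\sum r_dx_{M/d}$.

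\emph{Sufficiency, and (L3).} For even $\chi$, Lemma~\ref{even} finishes the proof. For odd $\chi$, Lemma~\ref{odd} and \eqref{aug} give $G_K$-fixed characters of level $N$ of the following types:
\begin{itemize}
\item $x_dy_p$, for $p$ split and $dp\mid M$. For $p=2$ we use $U_2\xi_2$, which has level $2\ell$ and type $y_2$.
\item $x_dy_py_r$, for primes $p\nmid2\ell$ and $r$ with $dpr\mid M$.
\item $x_dx_2y_2^2$, for $2$ inert and $16d\mid M$.
\end{itemize}
Modulo these types, any $R$ satisfying (L1) and (L2) is the type of $\sum_{p\text{ inert}}(\partial_pR)\xi_p$. Indeed, if $2$ is inert, (L1) and (L2) say that the specialization of $R$ at $x_p=1$ for all odd $p$ is divisible by $x_2y_2$ and has degree less than $v_2(M)$. So (L3) is sufficient. Conversely, \eqref{obs} and Lemma~\ref{odd}(1) force $\CN_p^{\partial_pR}$ to be a square in $K$. So $\partial_pR$ is even for inert $p$.

\subsection{}
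Let $s\ge2$. Write $\chi=\prod\chi_i$, where $\chi_i$ has field $K_i$ and conductor $f_i$, a power of $\ell_i$. For each $i$ choose $j\ne i$ such that $f/f_if_j$ is odd.

Applying \S4 to $K_i$ gives a character $\xi_{ij}$ of level $f_if_i'f_jf_j'$ and type $h_{f_j}$. For even $\chi_i$ it comes from Lemma~\ref{even}. For odd $\chi_i$ it is $-x_{f_j'}\xi_{\ell_j}$, or $-x_{f'_j/2}\xi_2$ if $\ell_j=2$ is inert in $K_i$. Put
\[\Xi=\sum_ih_{f/f_if_j}\,\xi_{ij}\in\CX(ff'),\]
where $h_1=1$. If $n(\sigma)$ is the number of $i$ with $\chi_i(\sigma)=-1$, then
\begin{equation}\label{Xi}
\Xi-\sigma\Xi=-n(\sigma)[\tfrac12h_f\eta]+\sum_ih_{f/f_if_j}\,c_\sigma(\xi_{ij}).
\end{equation}
So $R\Xi\in\CX_K(N)$ and $\delta(R\Xi)=R$. By (C3), $[h_f\eta]$ is trivial on $T$. By (C1), \eqref{aug} and Lemma~\ref{even}, the character $R\Xi$ is therefore $G_K$-fixed if $s\ge3$, or if $R(1)=0$, or if all the $\chi_i$ are even.

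It remains to exclude the case where $s=2$, $R(1)=1$ and $\chi_1$ is odd. Put $L=K_1K_2$. This field does not contain $\mu_8$, and it contains $\mu_4$ only if some $f_i=4$. Apply \eqref{obs} to $R\Xi$.
\begin{itemize}
\item Let $\chi_2$ be even and $\chi_1(\ell_2)=-1$. Taking $t=\iota_{\ell_2}$ and $\sigma\in G_L$ shows that $\CN_{\ell_2}$ is a square in $L$. This is false.
\item Let $\chi_2$ be even and $\chi_1(\ell_2)=1$. Take $t$ as in Lemma~\ref{odd}(2). Then $\psi(t)$ is a $2$-power root of unity in $L$, hence in $K_1$, and $\psi(t)^2=\rho^{\pm1}$. This is impossible.
\item Let $\chi_2$ be odd. As in the first case, the product of the numbers $\CN_{\ell_2}$ for $K_1$ and $\CN_{\ell_1}$ for $K_2$ is a square in $L$. This product has order $4$ if some $f_i=4$. Otherwise it is $\chi_1(\ell_2)\chi_2(\ell_1)=-1$, by quadratic reciprocity. In neither case is it a square.
\end{itemize}

\subsection{Proof of Theorem~\ref{main}}
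By \eqref{Q}, we must still impose triviality on elliptic elements. For $2$-primary characters only those of order $2$ matter. Suppose that these exist and that $M\in\Z$. Then $4\nmid N$, and every odd prime dividing $N$ is $1$ modulo $4$. In particular $f$ is odd and all the $\chi_i$ are even.

By Proposition~\ref{kernel}, (C2) and (C4), a $G_K$-fixed character with $\delta=0$ is constant on the $\gamma_j$. The character $2\varepsilon$ has constant value $-1$. So $R$ comes from $Q_N(K)$ exactly when $\xi_R$ (for $s=1$) or $R\Xi$ (for $s\ge2$) is constant on the $\gamma_j$. Note that $(x_d\xi)(\gamma_j)=\xi(\gamma_j)$.

Let $s=1$. If $\chi(2)=1$, then $\xi_R(\gamma_j)=1$, as in Lemma~\ref{elliptic}. If $\chi(2)=-1$, then (L1) and (L2) make $R$ a sum of terms $x_dy_p$ with $p$ odd. By Lemma~\ref{elliptic}, $\xi_R$ is constant exactly when $\partial_pR$ is even for all inert $p$.

Let $s\ge2$. Then $R\Xi$ is trivial on the $\gamma_j$ unless $s=2$ and $R(1)=1$. In that case, changing the sign of $j$ at $\ell_1$ or $\ell_2$ multiplies its value by one factor $(\frac{\ell_1}{\ell_2})$ for each $i$ with $\chi_i(2)=-1$.

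These conditions are (L4). Hence $\delta$ maps $Q_N(K)$ onto $\CA/y_f\Lambda_{N/f^2}(\F_2)\simeq(\Z/2)^a$, and Proposition~\ref{shimura} gives the kernel. This proves the theorem unless $f=4$ and $8\mid N$.

In that case, Lemma~\ref{odd}(3) and Proposition~\ref{shimura} show that the kernel is generated by the $2\xi_p$ with $p\mid N$ and $p\equiv1\pmod4$. So $2Q_N(K)\simeq(\Z/2)^b$ and $Q_N(K)/2Q_N(K)\simeq(\Z/2)^a$, as required.\qed

\subsection{Proof of Theorem~\ref{chi}}
By Theorem~\ref{main}, the odd part of $Q_N(K)$ vanishes unless $f=3$. For $f=3$ it is generated by cubic Dirichlet characters, on which $G_\Q$ acts through $\chi$ by (C2). This gives (1). The bound in (2) is immediate. It remains to realize all values of $\delta$ in $J_0(N)(\chi)$ in the two stated cases.

Let $s\ge6$. Consider an odd prime $p$ not dividing the level of a character $\xi$. The two degeneracy maps at $p$ send a cusp to conjugate cusps, with ramification indices $1$ and $p$. So each residue of $y_p\xi$ is a residue of $(1-p\sigma)\xi$ or $(p-\sigma)\xi$ for some $\sigma\in G_\Q$.

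Let $\mathfrak m\subset\Z[G_\Q]$ be the ideal of elements of even augmentation. The residues of $h_{f/f_if_j}\xi_{ij}$ are then residues of elements of $\mathfrak m^4\xi_{ij}$. At the level of $\xi_{ij}$ all cusps are defined over $\Q(\mu_4)$, so $\mathfrak m^4$ acts on residues as $8\mathfrak m$.

Each element of $\mathfrak m\xi_{ij}$ is a congruence character plus a multiple of $[\frac12h_{f_if_j}\eta]$. The residues of the second term are killed by $8$, because $h_{f_if_j}\eta$ has orders in $\frac1{12}\Z$. So are those of the first term. Indeed, its components at odd primes are trivial on unipotent elements. Its component at $2$ is a character of the $2$-adic closure of $\Gamma_0(32)$, and conjugation by $\dm3$ together with \eqref{iw} shows that such a character is killed by $8$.

Thus $\Xi$ has zero residues. The same holds for $[\frac14h_f\eta]$, since at least five odd primes divide $f$. Both are trivial on elliptic elements, so $P=\Xi+[\frac14h_f\eta]$ lies in $J_0(ff')(K)$. For $\chi(\sigma)=-1$, equation \eqref{Xi} shows that $P+\sigma P$ is a congruence character trivial on $T$. It has zero residues, so it vanishes. Hence $RP\in J_0(N)(\chi)$ and $\delta(RP)=R$ for every $R$.

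Now let $N$ be odd, and let all primes dividing $f$ be $1$ modulo $8$. Put $\xi=\xi_R$ if $s=1$, and $\xi=R\Xi$ if $s\ge2$. Then $\xi$ is a sum of characters $x_d\xi_{y_p}$ attached to primes $\ell\mid f$ with $\ell\ne p$. The unit $A$ has integral orders $\pm o$ at the cusps, so $A^{y_p}$ has even orders. With Lemma~\ref{elliptic}, this gives $\xi\in J_0(N)(K)[2]$.

The polynomial $Rh_f$ is a sum of terms $\pm x_dy_py_\ell$, and the orders of $y_py_\ell\eta$ on $X_0(p\ell)$ are $\pm(p-1)(\ell-1)/24$. So $[\frac14Rh_f\eta]$ has the same residue, $0$ or $\frac12$, at every cusp. The value $\frac12$ can occur only if $N$ has a prime factor $p\equiv3\pmod4$. Then there are no elliptic points of order $2$, and adding $2\varepsilon$ removes the residues.

So $P=\xi+[\frac14Rh_f\eta]$, corrected by $2\varepsilon$ if necessary, lies in $J_0(N)(K)$. As before, $P+\bar P$ is a congruence character trivial on $T$ and with zero residues. Hence $P\in J_0(N)(\chi)$ and $\delta(P)=R$.\qed

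\begin{thebibliography}{99}
\bibitem{Be} F.~R.~Beyl, \emph{The Schur multiplicator of $\SL(2,\Z/m\Z)$ and the congruence subgroup property}, Math. Z. 191 (1986), 23--42.
\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025); numbering as in arXiv:2109.09040.
\bibitem{Cs} J.~A.~Csirik, \emph{The kernel of the Eisenstein ideal}, J. Number Theory 92 (2002), 348--375.
\bibitem{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's Last Theorem}, Current Developments in Mathematics 1995, International Press, 1--154.
\bibitem{KL} D.~Kubert and S.~Lang, \emph{Modular Units}, Springer, 1981.
\bibitem{Li} G.~Ligozat, \emph{Courbes modulaires de genre 1}, M\'em. Soc. Math. France 43 (1975).
\bibitem{M} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977), 33--186.
\bibitem{N} F.~Najman, P.~Nie, J.~Wei, W.~Zhu and K.~Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.
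\bibitem{Oh} M.~Ohta, \emph{Eisenstein ideals and the rational torsion subgroups of modular Jacobian varieties II}, Tokyo J. Math. 37 (2014), 273--318.
\bibitem{Re} Y.~Ren, \emph{Quadratic torsion subgroups of modular Jacobian varieties}, arXiv:1901.09896.
\bibitem{Sh} G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.
\bibitem{Ya} Y.~Yang, \emph{Transformation formulas for generalized Dedekind eta functions}, Bull. London Math. Soc. 36 (2004), 671--682.
\bibitem{Yo} H.~Yoo, \emph{The rational torsion subgroup of $J_0(N)$}, Adv. Math. 426 (2023); arXiv:2106.01020.
\end{thebibliography}
\end{document}
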